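# A short proof of global well-posedness for the stochastic heat equation on ℝ with $u\log|u|$ drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Zhang proved that the stochastic heat equation on $\mathbb R$, with a locally log-Lipschitz drift and a bounded Lipschitz noise coefficient, has a unique global solution for every tempered initial function. They also proved weak existence for continuous coefficients. We give a short proof of both statements. Uniqueness follows from the Itô isometry and the linear Gronwall lemma, and does not need the noise coefficient to be bounded. The a priori bound needed for existence follows from Jensen's inequality.

## 1. Introduction

### The theorem

Consider the equation

$$\partial_t u=\tfrac12\partial_x^2u+b(u)+\sigma(u)\dot W,\qquad u(0,\cdot)=u_0,$$

on $\mathbb R_+\times\mathbb R$, driven by space-time white noise. We identify the noise with its Brownian sheet $W$. It is a white noise *for a filtration* $(\mathcal F_t)$ if it is adapted and its increments after time $t$ are independent of $\mathcal F_t$. This property survives the usual augmentation of the filtration, which we always perform.

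Let $C_{\rm tem}$ be the space of continuous $f:\mathbb R\to\mathbb R$ with $\sup_x e^{-\lambda|x|}|f(x)|<\infty$ for all $\lambda>0$. The path space $\mathcal X=C(\mathbb R_+,C_{\rm tem})$ consists of the continuous functions $f$ on $\mathbb R_+\times\mathbb R$ such that

$$\|f\|_{T,\lambda}:=\sup_{t\le T,\ x\in\mathbb R}e^{-\lambda|x|}|f(t,x)|<\infty\qquad\text{for all }T,\lambda>0 .$$

These seminorms make $\mathcal X$ a Polish space.

Let $p_t(x)=(2\pi t)^{-1/2}e^{-x^2/2t}$, and let $P_t$ be the heat semigroup. For $z=(t,x)$ put $k_z(s,y)=p_{t-s}(x-y)\mathbf 1_{\{0<s<t\}}$ and

$$U(z)=P_tu_0(x),\qquad Gf(z)=\iint k_zf\,ds\,dy,\qquad Sh(z)=\iint k_zh\,dW .$$

The last integral is Walsh's [11], defined by localization whenever $\iint k_z^2h^2<\infty$ a.s. A *solution* is an adapted random field $u$ with paths in $\mathcal X$ such that, for every $z$,

$$u(z)=U(z)+G[b(u)](z)+S[\sigma(u)](z)\quad\text{a.s.}\tag{1}$$

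Write $\log_+r=\log(r\vee1)$. The hypotheses on the drift, with constants $c_i\ge0$, are as follows.

**(H1)** $b$ is continuous and $|b(a)|\le c_1|a|\log_+|a|+c_2$ for all $a$.

**(H2)** For all $a\ne a'$,

$$|b(a)-b(a')|\le |a-a'|\Big(c_3\log_+\frac1{|a-a'|}+c_4\log_+(|a|\vee|a'|)+c_5\Big).$$

Condition (H2) makes $b$ continuous, and taking $a'=0$ shows that it implies (H1). The model case is $b(a)=a\log|a|$.

**Theorem.** *Let $u_0\in C_{\rm tem}$.*

**(a)** *If (H1) holds and $\sigma$ is bounded and continuous, then (1) has a solution on some filtered probability space.*

**(b)** *If (H2) holds and $\sigma$ is Lipschitz, then any two solutions on the same filtered space, driven by the same noise, are indistinguishable.*

**(c)** *If (H2) holds and $\sigma$ is bounded and Lipschitz, then for any given white noise $W$ there is a unique solution. It is adapted to the filtration of $W$.*

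### Previous results

Dalang, Khoshnevisan and Zhang [3] proved global well-posedness on $[0,1]$ for locally Lipschitz drifts of order $|a|\log|a|$. On $\mathbb R$, solutions are typically unbounded in space, so their localization does not apply. Shang and Zhang [9, Theorems 2.4 and 2.5] proved the theorem above, with $\sigma$ also assumed bounded in (b). Li, Shang and Zhai [7] used the same tools to prove large deviations.

Other results on the whole space have different scope. Chen and Huang [1] and Chen, Foondun, Huang and Salins [2] allow superlinear $\sigma$, and [2] allows Osgood-type drifts. They assume locally Lipschitz coefficients and conditions that keep the solution bounded in space. Foondun, Khoshnevisan and Nualart [4] treat bounded initial data and a class of locally Lipschitz coefficients of linear growth. None of these results contains the theorem, and the proof in [9] is the only one I know of.

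### What is new

The contribution is the proof, which replaces each of the main tools of [9].

| Step | In [9] | Here |
|---|---|---|
| Uniqueness, noise term | Weighted maximal inequality by factorization, then its extension to low moments (Lemma 4.1, Proposition 4.2) | Itô isometry at one point |
| Uniqueness, drift term | Time-dependent weights, two stopping times, a new nonlinear Gronwall lemma (Lemma 3.2) | Fixed weights, one stopping time, the linear Gronwall lemma |
| A priori bound | Weighted kernel estimates, a time horizon tied to the weight, a logarithmic Gronwall lemma (Lemmas 3.1, 4.4, 5.1) | Jensen's inequality |
| Approximation and tightness | Mollification, the Lipschitz theory, moment bounds for drift increments (Lemmas 3.3, 5.2) | An explicit delay scheme and compactness of $G$ |

As by-products, (b) holds for unbounded $\sigma$, and in (c) the explicit scheme converges in probability.

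No result of [9] is used, nor any existence or uniqueness theorem for SPDEs. Beyond basic real analysis and stochastic integration, we use only the Burkholder–Davis–Gundy inequality and the classical theorems of Kolmogorov, Prokhorov and Skorokhod.

Several ideas are borrowed.

- The weighted stopping time and the growth profile $\exp(\lambda|x|e^{ct})$ appear in [9].
- Sending a parameter to infinity on a short time interval is Yudovich's device [12]. Pointwise moment estimates with a cut at level $e^N$ are used in [4].
- Supersolutions built from the heat semigroup and Jensen's inequality are familiar for deterministic equations [5, 8].
- The delay scheme is the classical one of Carathéodory and Tonelli, and the last step of Section 5 is the argument of Gyöngy and Krylov [6].

### Heat kernel bounds

We use the elementary bounds

$$P_t\big(e^{\lambda|\cdot|}\big)(x)\le2e^{\lambda^2t/2}e^{\lambda|x|}\quad(\lambda\ge0),\qquad p_t^2\le t^{-1/2}p_t .\tag{2}$$

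Also, for $z=(t,x)$ and $z'=(t+\delta,x+h)$ with $\delta\ge0$, Plancherel's identity gives the standard estimate

$$\|k_z-k_{z'}\|_{L^2}^2\le\sqrt\delta+\int_{\mathbb R}\min\{2,\ |h\xi|+\delta\xi^2\}^2\,\frac{d\xi}{\xi^2}\le C(\sqrt\delta+|h|).\tag{3}$$

Here $\|\cdot\|_{L^2}$ is the norm of $L^2(\mathbb R_+\times\mathbb R)$. The norm of $L^2(\Omega)$ is written $\|\cdot\|_2$.

## 2. Uniqueness: proof of (b)

For $N\ge1$ and $\rho\ge0$ we have $\log_+\rho\le N+e^{-N}\rho$. Applying this to both logarithms in (H2) gives

$$|b(a)-b(a')|\le CN|a-a'|+Ce^{-N}\big(1+(|a|+|a'|)^2\big),\tag{4}$$

with $C$ independent of $N$. So $b$ is $CN$-Lipschitz up to an error of order $e^{-N}$. Gronwall's lemma will multiply this error by $e^{CNt}$, and for small $t$ the product tends to $0$.

Let $u,v$ be two solutions. Fix $M>2\sup_xe^{-|x|}|u_0(x)|$ and set

$$\tau=M\wedge\inf\Big\{t:\ \sup_xe^{-|x|}\big(|u(t,x)|+|v(t,x)|\big)\ge M\Big\}.$$

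The supremum is a continuous adapted process that starts below $M$. Hence $\tau$ is a stopping time, $|u|+|v|\le Me^{|x|}$ up to time $\tau$, and $\tau\to\infty$ a.s. as $M\to\infty$. Put

$$D=\mathbf 1_{[0,\tau]}(u-v),\qquad B=\mathbf 1_{[0,\tau]}\big(b(u)-b(v)\big),\qquad \Sigma=\mathbf 1_{[0,\tau]}\big(\sigma(u)-\sigma(v)\big),$$

and

$$m(t)=\sup_{s\le t,\ x\in\mathbb R}e^{-2|x|}\|D(s,x)\|_2 .$$

The function $m$ is nondecreasing and bounded by $M$, and $m(0)=0$. By path continuity, it suffices to show that $m(M)=0$. In the rest of this section, constants depend only on $b$, $\sigma$ and $M$.

By (1) and the stopping property of stochastic integrals, $|D(z)|\le|GB(z)|+|S\Sigma(z)|$ a.s. By (4) and the Lipschitz property of $\sigma$,

$$\|B(s,y)\|_2\le C\big(Nm(s)+e^{-N}\big)e^{2|y|},\qquad\|\Sigma(s,y)\|_2\le Cm(s)e^{2|y|}.$$

Apply Minkowski's inequality to $GB$ and the Itô isometry to $S\Sigma$, and then use (2). For $t\le M$ this gives

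$$e^{-2|x|}\|D(t,x)\|_2\le Ce^{-N}+CN\int_0^tm(s)\,ds+C\Big(\int_0^t\frac{m(s)^2}{\sqrt{t-s}}\,ds\Big)^{1/2}.$$

Suppose that $m(t_0)=0$. Since $m$ is nondecreasing, we obtain, for $t_0\le t\le M$,

$$m(t)\le C_0e^{-N}+C_0N\int_{t_0}^tm(s)\,ds+C_0(t-t_0)^{1/4}m(t),$$

where $C_0$ depends on neither $N$ nor $t_0$.

Choose $\delta>0$ with $C_0\delta^{1/4}\le\frac12$ and $2C_0\delta\le\frac12$. For $t_0\le t\le(t_0+\delta)\wedge M$, the last term can be absorbed into the left side. Gronwall's lemma then gives

$$m(t)\le2C_0e^{-N}e^{2C_0N\delta}\le2C_0e^{-N/2}.$$

Letting $N\to\infty$ shows that $m((t_0+\delta)\wedge M)=0$. Starting from $t_0=0$, finitely many such steps give $m(M)=0$. ∎

## 3. Compactness for the linear equation

This section is standard (compare [10, Section 6]) and does not involve $b$.

Call a subset of $\mathcal X$ *bounded* if each seminorm is bounded on it. A bounded set that is equicontinuous at every point is relatively compact. Indeed, Arzelà–Ascoli gives locally uniformly convergent subsequences, and the bound on $\|\cdot\|_{T,\lambda/2}$ controls large $|x|$ in $\|\cdot\|_{T,\lambda}$.

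**Lemma 1.**

(i) *$U\in\mathcal X$, and $G$ maps bounded subsets of $\mathcal X$ to relatively compact subsets of $\mathcal X$.*

(ii) *Fix $L<\infty$. For predictable $h$ with $|h|\le L$, the field $Sh$ has a version with paths in $\mathcal X$. The laws of all these fields form a tight family.*

*Proof.* (i) The required bounds on the seminorms follow from (2). The function $U(t,x)=\int p_1(y)u_0(x+\sqrt t\,y)\,dy$ is continuous by dominated convergence. For $z=(t,x)$ and $z'=(t',x')$ with $t,t'\le T$,

$$|Gf(z)-Gf(z')|\le\|f\|_{T,1}\iint|k_z-k_{z'}|\,e^{|y|}\,ds\,dy .$$

As $z'\to z$ we have $k_{z'}\to k_z$ a.e. Moreover, $\iint k_{z'}e^{|y|}=\int_0^{t'}P_r(e^{|\cdot|})(x')\,dr$ is continuous in $z'$. By Scheffé's lemma the displayed integral tends to $0$, which gives equicontinuity.

(ii) Let $T\in\mathbb N$, $j\in\mathbb Z$ and $Q_{T,j}=[0,T]\times[j,j+1]$. The Burkholder–Davis–Gundy inequality and (3) give

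$$\mathbb E|Sh(z)-Sh(z')|^{20}\le C_{L,T}|z-z'|^5\qquad(z,z'\in Q_{T,j}).$$

Also $Sh(0,\cdot)=0$. By Kolmogorov's continuity theorem, $Sh$ has a continuous version whose Hölder norm in $C^{1/8}(Q_{T,j})$ has expectation bounded in terms of $L$ and $T$ only. Set

$$A_T(f)=\sum_{j\in\mathbb Z}(1+j^2)^{-1}\|f\|_{C^{1/8}(Q_{T,j})}.$$

Then $\mathbb E A_T(Sh)\le C'_{L,T}$. By Markov's inequality, with probability at least $1-\varepsilon$ the field $Sh$ lies in

$$\{f:\ A_T(f)\le2^TC'_{L,T}/\varepsilon\ \text{ for }T=1,2,\dots\}.$$

This is a bounded, equicontinuous subset of $\mathcal X$. ∎

## 4. The delay scheme and the a priori bound

From now on, (H1) holds and $\sigma$ is bounded and continuous. Let $\theta_nf(t,x)=f((t-\frac1n)^+,x)$. Since $|b(a)|\le C(1+a^2)$,

$$\|b(\theta_nf)\|_{T,2\lambda}\le C\big(1+\|f\|_{T,\lambda}^2\big).\tag{5}$$

Given a white noise $W$, define $u_n$ by $u_n(0,\cdot)=u_0$ and

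$$u_n=Z_n+G[b(\theta_nu_n)],\qquad Z_n=U+S[\sigma(\theta_nu_n)].\tag{6}$$

Up to time $(j+1)/n$, the right sides involve $u_n$ only up to time $j/n$. So (6) is an explicit recursion in $j$. By Lemma 1 and (5), it defines a field with paths in $\mathcal X$, adapted to the filtration of $W$.

The following deterministic lemma controls the superlinear growth of $b$.

**Lemma 2.** *Suppose that $u,Z\in\mathcal X$ and $u=Z+G[b(\theta_nu)]$. Let $T,\lambda>0$, and put $c=c_1+c_2$, $q=e^{cT}$ and $K=\max\{e,\|Z\|_{T,\lambda}\}$. Then*

$$\|u\|_{T,q\lambda}\le2e^{q^2\lambda^2T/2}K^q .$$

*Proof.* Let $F(r)=cr\log r$ for $r\ge e$. This function is convex, and (H1) gives $|b(a)|\le F(r)$ whenever $r\ge\max\{e,|a|\}$. Define

$$g_t(x)=\big(Ke^{\lambda|x|}\big)^{e^{ct}},\qquad\Psi_t=P_tg_t\ge e .$$

Then $\partial_tg_t=F(g_t)$, and $|Z(t,\cdot)|\le g_0$ for $t\le T$.

Each $g_t$ is convex in $x$, so $P_rg_t\ge g_t$ for all $r\ge0$. Hence $\Psi_s\le P_sg_t\le P_tg_t=\Psi_t$ for $s\le t$. Jensen's inequality also gives $F(\Psi_s)\le P_sF(g_s)=P_s\partial_sg_s$. Therefore

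$$g_0+\int_0^tP_{t-s}F(\Psi_s)\,ds\ \le\ P_tg_0+\int_0^tP_t\,\partial_sg_s\,ds\ =\ \Psi_t .\tag{7}$$

We claim that $|u(t,\cdot)|\le\Psi_t$ for $t\le T$. This holds at $t=0$. Suppose it holds up to time $(j/n)\wedge T$. For $s\le((j+1)/n)\wedge T$, monotonicity of $\Psi$ gives $|\theta_nu(s,\cdot)|\le\Psi_s$, and so $|b(\theta_nu(s,\cdot))|\le F(\Psi_s)$. The equation for $u$ and (7) now give the claim up to time $((j+1)/n)\wedge T$, completing the induction.

Finally, (2) gives $\Psi_t(x)\le\Psi_T(x)\le2e^{q^2\lambda^2T/2}K^qe^{q\lambda|x|}$. ∎

**Corollary 3.** *The sequence $(u_n)$ is tight in $\mathcal X$.*

*Proof.* Given $\varepsilon>0$, Lemma 1 provides a compact set $\mathcal K$ with $\mathbb P(Z_n\in\mathcal K)\ge1-\varepsilon$ for all $n$. In Lemma 2, $q$ does not depend on $\lambda$, so $q\lambda$ can be any positive number. Thus Lemma 2 and (5) give a deterministic bounded set $\mathcal B\subset\mathcal X$, independent of $n$, such that $Z_n\in\mathcal K$ implies $b(\theta_nu_n)\in\mathcal B$. On that event $u_n$ lies in $\mathcal K+G\mathcal B$, which is relatively compact by Lemma 1(i). ∎

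## 5. Passing to the limit: proof of (a) and (c)

We regard $W$ as a random element of $C(\mathbb R_+\times\mathbb R)$, with the topology of locally uniform convergence.

**Lemma 4.** *Suppose that $(u_n,W)$ converges in law to $(\tilde u,\tilde W)$ along a subsequence. Suppose also that $\tilde W$ is a white noise for a filtration to which $\tilde u$ is adapted. Then $\tilde u$ solves (1) with noise $\tilde W$.*

*Proof.* Fix $z$. For $f\in\mathcal X$ let

$$R_n(f)=f(z)-U(z)-G[b(\theta_nf)](z),\qquad R(f)=f(z)-U(z)-G[b(f)](z).$$

Fix $l\in\mathbb N$ and a finite linear combination $\varphi$ of indicators of bounded rectangles in $\mathbb R_+\times\mathbb R$. Put

$$H(f)(s,y)=\varphi(s,y)\,\sigma\big(f(\lfloor ls\rfloor/l,\ \lfloor ly\rfloor/l)\big).$$

For adapted $f$ this is an elementary integrand. Its stochastic integral $I(f,W)$ is a finite linear combination of terms $\sigma(f(\text{grid point}))\,W(\text{rectangle})$, so $I$ is a continuous function of the two paths. By (6) and the Itô isometry,

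$$\mathbb E\,|R_n(u_n)-I(u_n,W)|^2=\mathbb E\,\|k_z\sigma(\theta_nu_n)-H(u_n)\|_{L^2}^2 .\tag{8}$$

If $f_n\to f$ in $\mathcal X$, then $\theta_nf_n\to f$ pointwise. Dominated convergence, justified by (5) and the boundedness of $\sigma$, gives

$$R_n(f_n)\to R(f),\qquad\|k_z\sigma(\theta_nf_n)-H(f_n)\|_{L^2}\to\|k_z\sigma(f)-H(f)\|_{L^2}.$$

These norms are at most $(\|k_z\|_{L^2}+\|\varphi\|_{L^2})\sup|\sigma|$. Pass to the limit in (8) using Skorokhod's representation theorem, with Fatou's lemma on the left and bounded convergence on the right. We get

$$\mathbb E\,|R(\tilde u)-I(\tilde u,\tilde W)|^2\le\mathbb E\,\|k_z\sigma(\tilde u)-H(\tilde u)\|_{L^2}^2=:\eta^2 .$$

The Itô isometry for $\tilde W$ and the triangle inequality then give

$$\Big\|R(\tilde u)-\iint k_z\sigma(\tilde u)\,d\tilde W\Big\|_2\le2\eta .$$

Since $\sigma(\tilde u)$ is bounded and continuous, $\limsup_{l\to\infty}\eta\le\|k_z-\varphi\|_{L^2}\sup|\sigma|$. This can be made arbitrarily small by the choice of $\varphi$, so (1) holds at $z$. ∎

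**Proof of (a).** Take any two sequences $n_j,n_j'\to\infty$. By Corollary 3 and Prokhorov's theorem, a subsequence of $(u_{n_j},u_{n'_j},W)$ converges in law to a triple $(\tilde u,\tilde v,\tilde W)$.

For each $t$, the restriction of $(u_{n_j},u_{n'_j},W)$ to $[0,t]\times\mathbb R$ is independent of $W(t+\cdot,\cdot)-W(t,\cdot)$. Independence is preserved under convergence in law. Hence $\tilde W$ is a white noise for the filtration generated by $(\tilde u,\tilde v,\tilde W)$. By Lemma 4, both $\tilde u$ and $\tilde v$ solve (1) with noise $\tilde W$. ∎

**Proof of (c).** Now (b) applies, so $\tilde u=\tilde v$ in the preceding argument. Let $d$ be a bounded complete metric for $\mathcal X$. Along the subsequence,

$$\mathbb E\,d(u_{n_j},u_{n'_j})\to\mathbb E\,d(\tilde u,\tilde v)=0 .$$

The sequences $n_j,n_j'$ were arbitrary, so $(u_n)$ is Cauchy in probability. Its limit $u$ has paths in $\mathcal X$ and is adapted to the filtration of $W$. Lemma 4, applied with $(\tilde u,\tilde W)=(u,W)$, shows that $u$ is a solution. It is unique by (b). ∎

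## References

1. L. Chen and J. Huang, *Superlinear stochastic heat equation on $\mathbb R^d$*, Proc. Amer. Math. Soc. 151 (2023), 4063–4078.
2. L. Chen, M. Foondun, J. Huang and M. Salins, *Global solution for superlinear stochastic heat equation on $\mathbb R^d$ under Osgood-type conditions*, Nonlinearity 38 (2025), 055026.
3. R. C. Dalang, D. Khoshnevisan and T. Zhang, *Global solutions to stochastic reaction-diffusion equations with super-linear drift and multiplicative noise*, Ann. Probab. 47 (2019), 519–559.
4. M. Foondun, D. Khoshnevisan and E. Nualart, *On the well-posedness of SPDEs with locally Lipschitz coefficients*, arXiv:2411.09381.
5. Y. Fujishima and N. Ioku, *Existence and nonexistence of solutions for the heat equation with a superlinear source term*, arXiv:1609.06394.
6. I. Gyöngy and N. Krylov, *Existence of strong solutions for Itô's stochastic equations via approximations*, Probab. Theory Related Fields 105 (1996), 143–158.
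7. Y. Li, S. Shang and J. Zhai, *Large deviation principle for stochastic reaction-diffusion equations with super-linear drift on $\mathbb R$ driven by space-time white noise*, arXiv:2307.14554.
8. J. C. Robinson and M. Sierżęga, *Supersolutions for a class of semilinear heat equations*, arXiv:1111.0258.
9. S. Shang and T. Zhang, *Global well-posedness to stochastic reaction-diffusion equations on the real line $\mathbb R$ with superlinear drifts driven by multiplicative space-time white noise*, arXiv:2106.02879.
10. T. Shiga, *Two contrasting properties of solutions for one-dimensional stochastic partial differential equations*, Canad. J. Math. 46 (1994), 415–437.
11. J. B. Walsh, *An introduction to stochastic partial differential equations*, Lecture Notes in Math. 1180, Springer, 1986, 265–439.
12. V. I. Yudovich, *Non-stationary flow of an ideal incompressible liquid*, USSR Comput. Math. Math. Phys. 3 (1963), 1407–1456.
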